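\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\z}{\zeta}
\newcommand{\s}{\sigma}
\newcommand{\lz}{l_{\zeta}}
\newcommand{\wc}{\delta_{S,\zeta}^{w,d}}
\newcommand{\MM}{\mathfrak M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
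\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\title[Wall-crossing without flips]{Wall-crossing formulae for irregular surfaces without flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mu\~noz's wall-crossing formulae for the Donaldson
invariants of algebraic surfaces with $p_g=0$, $-K$ effective and any
irregularity $q$. The change across an arbitrary wall $\z$ is read off from a
Thom--Gysin sequence, with no flips, no master space and no auxiliary compact
moduli spaces. The closed formulae for $\lz=\frac14(\z^2-p_1)$ equal to $0$ or
$1$ then follow in a few lines.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

On a four-manifold with $b^+=1$, the Donaldson invariants jump when the period
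point of the metric passes through certain hyperplanes~\cite{KM}. For an
algebraic surface the jumps can be studied with moduli spaces of sheaves. We
begin by fixing this setting, with the conventions of~\cite{Mu}.

Let $S$ be a smooth complex projective surface with $p_g=0$, irregularity
$q\geq0$ and effective anticanonical divisor $-K$. Fix $w\in H^2(S;\ZZ)$, a
divisor $L$ of class $w$ and an integer $p_1\equiv w^2\pmod 4$, and put
$$
 c_2=\tfrac14(w^2-p_1),\qquad d=-p_1-3(1-q).
$$
A class $\z\equiv w\pmod 2$ with $p_1\leq\z^2<0$ defines the {\bf wall}
$\z^\perp$ of type $(w,p_1)$ if this hyperplane meets the ample cone. The walls
cut the ample cone into {\bf chambers}. For a polarisation $H$ in a chamber
$\cC$, let $\MM$ be the projective moduli space of Gieseker $H$-semistable
sheaves of rank two, determinant $\cO(L)$ and second Chern class $c_2$. If
$w\not\equiv0\pmod2$, it is a manifold of dimension $d$, and
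\begin{equation}\label{eq:D}
 D^{w,d}_{S,\cC}(z)=\epsilon_S(w)\int_{\MM}\mu(z),\qquad
 \epsilon_S(w)=(-1)^{(K\cdot w+w^2)/2}.
\end{equation}
Here $z$ is a product of homology classes of $S$, of total degree $2d$ when
$H_i(S)$ is given degree $4-i$. The map $\mu$ is multiplicative, and on $H_*(S)$
it is the slant product with the class $c_2-\frac14c_1^2$ of the universal
sheaf. As in~\cite{Mu}, formula~\eqref{eq:D} is our starting point;
see~\cite{Li,Mor,FM} for the comparison with gauge theory. For even $w$ one
first blows up a point of $S$, as in~\cite{MM}.

Let $\cC_-$ and $\cC_+$ be chambers adjacent along a wall $W$. The difference
$D^{w,d}_{S,\cC_+}-D^{w,d}_{S,\cC_-}$ is a sum of {\bf wall-crossing terms}
$\wc$, one for each class $\z$ which defines $W$ and is positive on $\cC_+$.
Friedman and Qin~\cite{FQ} and Ellingsrud and G\"ottsche~\cite{EG} studied these
terms for $q=0$. Mu\~noz treated all $q$. He expressed $\wc$ through Segre
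classes~\cite[Theorems 7 and 10]{Mu} and obtained, as his main results, closed
formulae when $\lz=\frac14(\z^2-p_1)$ is $0$ or
$1$~\cite[Theorems 14 and 16]{Mu}. (We use the numbering of the arXiv version.)
Mari\~no and Moore~\cite{MaM} recovered the formulae by physical arguments.

The proofs in~\cite{FQ,EG,Mu} construct a chain of intermediate projective
moduli spaces, show that consecutive ones are related by a blow-up and a
blow-down, and follow the universal sheaf through elementary transforms. Later
proofs apply much more widely, at the price of heavier tools.
Mochizuki~\cite{Moc} and Joyce~\cite{Jo} use virtual localisation on master
spaces. Karpov and Moreira~\cite{KaM} use non-abelian localisation in $K$-theory,
on stacks with proper good moduli spaces. Their method is the closest to ours,
since it too compares linear forms on the stack of objects semistable on the
wall.

We reprove all four of Mu\~noz's theorems from one observation: integration on a
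compact complex manifold is the only linear form on top-degree cohomology which
takes the value $1$ on every point. A form with this property can be carried
across the wall by a Thom--Gysin sequence (proposition~\ref{prop:key}). The
intermediate stages are just open sets of a Quot scheme, whose quotients need
not be known to be compact or even separated. The evaluation is also shorter: the
determinants and the recursion of~\cite[section 4]{Mu} are replaced by the
identity
$$
 \frac1{y(y-K)}+\frac1{y(y+K)}=\frac2{y^2-K^2}.
$$

Several ingredients are taken from earlier work. The sheaves which change
stability were described by Qin~\cite{Qin}. The subdivision of the wall by an
auxiliary parameter comes from~\cite{FQ,EG,MW}, and lemmas~\ref{lem:stab}
and~\ref{lem:strata} are variants of results there, which we prove in full. The
use of equivariant Thom--Gysin sequences for unstable strata is due to Atiyah
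and Bott~\cite{AB}. The residue form of the answer is that of
Kalkman~\cite{Ka}, and for Donaldson invariants it appears in~\cite{Moc,GNY}.

Section~\ref{sec:2} proves the formula for an arbitrary wall.
Sections~\ref{sec:0} and~\ref{sec:1} evaluate it for $\lz=0$ and $\lz=1$, and
section~\ref{sec:even} deals with even $w$. The appendix, which is not needed
elsewhere, extends the general formula to moduli spaces with strictly semistable
points.

\section{Wall-crossing formulae}
\label{sec:2}

Since $p_g=0$, the effective divisor $-K$ is not zero, so $K\cdot H<0$ for every
ample $H$. By Enriques' theorem~\cite[chapter VI]{Be}, $S$ is birational to
$C\times\PP^1$ for a curve $C$ of genus $q$. In particular $H^2(S;\ZZ)$ is
torsion-free and consists of divisor classes.

Choose polarisations $H_\pm\in\cC_\pm$, with moduli spaces $\MM_\pm$, and a
polarisation $H_0$ on the common face of $\cC_\pm$ and on no wall other than $W$.
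The letter $\z$ always denotes one of the finitely many classes which define $W$
and have $\z\cdot H_+>0$.

Let $\cX$ be the stack of torsion-free rank two sheaves $V$ with
$\det V\cong\cO(L)$ and second Chern class $c_2$ which are slope semistable for
$H_0$, automorphisms being taken modulo scalars. Concretely $\cX=[R/G]$, where
$R$ is the usual locally closed subscheme of a Quot scheme and $G$ is a
projective linear group. As $K\cdot H_0<0$, we have
$\Ext^2(V,V)=\Hom(V,V(K))^*=0$. Hence $R$ is smooth, $\dim R-\dim G=d$, and the
Kodaira--Spencer map identifies the tangent space of $\cX$ at $V$ (the normal
space to the orbit) with the trace-free part $\Ext^1_0(V,V)$, also in families.
For these standard facts see~\cite[sections 3.3, 4.3, 4.5 and 10.1]{HL}. The
classes $\mu(z)$ are defined on all of $\cX$, because for the universal quotient
$\mathcal V$ we have
$c_2-\frac14c_1^2=-\frac14\ch_2R\mathcal Hom(\mathcal V,\mathcal V)$, and scalars
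act trivially on this complex.

Substacks of $\cX$ are $G$-invariant subschemes of $R$, and their cohomology is
equivariant cohomology with rational coefficients. If $i:\cY\to\mathcal U$ is a
closed embedding of smooth substacks with normal bundle $N$, the Thom--Gysin
sequence gives
\begin{equation}\label{eq:gysin}
 \ker\big(H^*(\mathcal U)\to H^*(\mathcal U\setminus\cY)\big)=\operatorname{im}i_*,
 \qquad i^*i_*g=\eu(N)\,g,
\end{equation}
where $\eu$ is the Euler class. The map $i_*$ commutes with restriction to open
substacks.

For a torsion-free sheaf $A$ of rank one put $\xi=\xi(A)=2c_1(A)-w$ and
$l_\xi=\frac14(\xi^2-p_1)$. Call $A$ {\bf admissible} if $\xi\cdot H_0=0$, and in
that case set
$$
 \theta_\s(A)=\s\,\xi\cdot H_++l_\xi-2c_2(A),\qquad \s\in\RR .
$$
We need two properties of this number.
\begin{itemize}
\item[(a)] If $V$ is torsion-free with our Chern classes and $A\subset V$ is
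saturated of rank one, then $c_2(A)+c_2(V/A)=l_\xi$. So if $A$ is admissible,
$\theta_\s(V/A)=-\theta_\s(A)$.
\item[(b)] A non-zero map $A\to A'$ of admissible sheaves is injective with
cokernel of finite length. So $\theta_\s(A)\leq\theta_\s(A')$, with equality only
if the map is an isomorphism.
\end{itemize}
Let $\cX_\s$ consist of those $V\in\cX$ for which $\theta_\s(A)\leq0$ for all
admissible $A\subset V$. Call $V$ {\bf $\s$-stable} if all these inequalities are
strict. The saturation of an admissible subsheaf of $V\in\cX$ is admissible, so
by (b) it suffices to test saturated subsheaves.

\begin{lem}\label{lem:stab}
The substack $\cX_\s$ is open in $\cX$. For $\pm\s\gg0$, its points are the
Gieseker $H_\pm$-semistable sheaves, and $\s$-stability is Gieseker
$H_\pm$-stability. For any $\s$, the orbit of a $\s$-stable sheaf is free and is
closed in $\cX_\s$.
\end{lem}

\begin{proof}
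Let $A\subset V$ be as in (a). Then $l_\xi\geq0$. By the Hodge index theorem, if
$\xi\neq0$ is orthogonal to an ample class then it defines a wall. Thus there are
three possibilities: $\xi=0$; or $\xi=\pm\z$ for some $\z$; or $\xi\cdot H_0$,
$\xi\cdot H_+$ and $\xi\cdot H_-$ are non-zero and of the same sign. In
particular the Chern classes of saturated admissible subsheaves lie in a finite
set. Having a subsheaf with given Chern classes is a closed condition, since
relative Quot schemes are proper. This proves openness.

Gieseker $H_\pm$-semistability asks that for each such $A$ either
$\xi\cdot H_\pm<0$, or $\xi=0$ and $c_2(V/A)\leq c_2(A)$. If $A$ is not
admissible, this says $\xi\cdot H_0<0$. If $A$ is admissible, it says
$\theta_\s(A)\leq0$ for $\pm\s\gg0$. The same argument applies to stability.

Finally, let $V$ be $\s$-stable and let $V\to V'$ be a non-zero map with
$V'\in\cX_\s$. An image of rank one would be admissible, by slope semistability
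of $V$ and $V'$, and would have $\theta_\s>0$ by (a). This is impossible in $V'$.
So the map is injective, and it is an isomorphism since the Chern classes agree.
Hence $V$ is simple, and its orbit is closed by semicontinuity of
$\dim\Hom(V,\cdot)$.
\end{proof}

So each $\s$-stable $V$ has a class $[V]\in H^{2d}(\cX_\s)$, the image of $1$
under the Gysin map of its orbit. A {\bf degree map} on $\cX_\s$ is a linear form
$\tau:H^{2d}(\cX_\s)\to\QQ$ with $\tau([V])=1$ for every $\s$-stable $V$.

\begin{notation}\label{not}
Let $0\leq k\leq\lz$, and let $F$ be a divisor with $2F-L$ of class $\z$.
\begin{itemize}
\item $J=\operatorname{Pic}^0(S)$, and $\cL$ is the normalised Poincar\'e bundle
on $S\times J$, with first Chern class $E\in H^1(S)\otimes H^1(J)$.
\item $T_{\z,k}=J\times\Hilb_{\lz-k}(S)\times\Hilb_k(S)$, with universal
subschemes $\cZ_1,\cZ_2\subset S\times T_{\z,k}$. Its points are the pairs $(A,B)$
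of fibres of
$$
 \cA=\cO(F)\otimes\cL\otimes I_{\cZ_1},\qquad
 \cB=\cO(L-F)\otimes\cL^{-1}\otimes I_{\cZ_2}.
$$
\item $\cE_+$ and $\cE_-$ are the relative Ext sheaves with fibres $\Ext^1(A,B)$
and $\Ext^1(B,A)$. They are vector bundles and commute with base change. Indeed,
in both directions $\Hom$ vanishes because $\z\neq0$ and $\z\cdot H_0=0$, and
$\Ext^2$ vanishes because $K\cdot H_0<0$.
\item $\CC^*$ acts trivially on $T_{\z,k}$ and $\cA$, and with weight $1$ on $\cB$.
So it has weight $\pm1$ on $\cE_\pm$. We write
$H^*_{\CC^*}(T_{\z,k})=H^*(T_{\z,k})[t]$, so that
$\eu(\cE_\pm)=\prod_j(\pm t+v_j)$ in terms of the Chern roots $v_j$ of $\cE_\pm$.
\item The split family $\cA\oplus\cB$ gives a map $[T_{\z,k}/\CC^*]\to\cX$. For a
class $f$ defined on an open substack containing its image, put
$$
 \rho_{\z,k}(f)=\Res\int_{T_{\z,k}}\frac{f}{\eu(\cE_+)\eu(\cE_-)},\qquad
 \rho_\z=\sum_{k=0}^{\lz}\rho_{\z,k}.
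$$
The quotient is taken in $H^*(T_{\z,k})[t,t^{-1}]$, and $\Res$ is the coefficient
of $t^{-1}$.
\end{itemize}
\end{notation}

On $T_{\z,k}$ we have $\theta_\s(A)=-\theta_\s(B)=\s\,\z\cdot H_++2k-\lz$. This
vanishes for exactly one $\s$, the {\bf critical value} of $(\z,k)$. Neither
$\cX_\s$ nor $\s$-stability changes between consecutive critical values.

Fix a critical value $\s$, and take $\s_-<\s<\s_+$ close to it. Let $T$ be the
disjoint union of the $T_{\z,k}$ with critical value $\s$, and let $\rho$ be the
sum of the corresponding $\rho_{\z,k}$. Put
$$
 \cY_\pm=[\cE_\pm/\CC^*],\qquad \cY_0=[T/\CC^*],\qquad
 \PP_\pm=\cY_\pm\setminus\cY_0 .
$$
Then $H^*(\cY_\pm)=H^*(\cY_0)=H^*(T)[t]$. The space $\PP_\pm$ is the bundle of
lines in $\cE_\pm$, a compact manifold with hyperplane class $\pm t$. By the
projective bundle formula, $H^*(\cY_\pm)\to H^*(\PP_\pm)$ is onto and
\begin{equation}\label{eq:proj}
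 \int_{\PP_\pm}g=\pm\Res\int_T\frac{g}{\eu(\cE_\pm)},\qquad g\in H^*(T)[t].
\end{equation}
Where $\cE_\pm$ has rank zero both sides vanish, so that case needs no separate
treatment.

\begin{lem}\label{lem:strata}
Taking the middle term of an extension defines closed embeddings
$i_\pm:\cY_\pm\to\cX_\s$, whose images meet exactly in $\cY_0$. Moreover:
\begin{enumerate}
\item[(i)] $\cX_{\s_\pm}=\cX_\s\setminus\cY_\mp$, and the $\s_\pm$-stable sheaves
are the $\s$-stable ones together with the points of $\PP_\pm$;
\item[(ii)] the normal bundle of $\cY_\pm$, restricted to $\cY_0$, is $\cE_\mp$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $0\to A\to V\to B\to0$ be exact, with $(A,B)\in T$. Then $V\in\cX$. An
admissible $A'\subset V$ either lies in $A$ or maps non-trivially to $B$. By (b),
$\theta_\s(A')\leq0$, with equality only if $A'=A$ or $A'$ splits the sequence. A
splitting is unique, as $\Hom(B,A)=0$. So $V\in\cX_\s$, and its admissible
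subsheaves with $\theta_\s=0$ are $A$ alone if the sequence does not split, and
$A$ and $B$ if it does. The same holds with $A$ and $B$ exchanged. Therefore
$i_\pm$ are injective on points and their images meet in the split sheaves.

Conversely, let $V\in\cX_\s$ have a saturated admissible subsheaf with
$\theta_\s=0$ and $\xi\neq0$. This subsheaf exhibits $V$ as a point of $\cY_-$ if
$\xi\cdot H_+>0$, and of $\cY_+$ if $\xi\cdot H_+<0$. At $\s_\pm$, its $\theta$ has
the sign of $\pm\xi\cdot H_+$. For every other saturated admissible subsheaf, the
sign of $\theta$ (possibly zero) is the same at $\s_-$, $\s$ and $\s_+$. This
proves (i).

Next consider the relative Quot scheme over $\cX_\s$ of subsheaves $A\subset V$
with the Chern classes of the first member of a pair in $T$. Such an $A$ is
saturated, since otherwise its saturation would have $\theta_\s>0$. So this is the
stack of exact sequences $0\to A\to V\to B\to0$ with $(A,B)\in T$. A family of
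pairs $(A,B)$ is pulled back from $T$ up to twisting each member by a line bundle
on the base. Since $\Hom(B,A)=0$, an extension of such families is the same as a
section of their relative $\Ext^1$ (compare~\cite{La}). Modulo common scalars,
the stack is therefore $[\cE_-/\CC^*]=\cY_-$. It follows that $i_-$ is proper, and
that it is unramified, the tangent space of the Quot scheme being
$\Hom(A,B)=0$. Being injective, it is a closed embedding. The case of $i_+$ is
symmetric.

For (ii), the group $\CC^*$ acts on the tangent space $\Ext^1_0(V,V)$ at
$V=A\oplus B$. The part of weight $\pm1$ is $\cE_\pm$. The part of weight $0$ is
the trace-free part of $\Ext^1(A,A)\oplus\Ext^1(B,B)$, of dimension
$q+2\lz=\dim T_{\z,k}$. The tangent space of $\cY_\pm$ is the sum of $\cE_\pm$ and
the tangent space of $T$. It embeds equivariantly, so it fills the parts of
weights $0$ and $\pm1$. The remaining summand $\cE_\mp$ thus maps isomorphically
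to the normal bundle along $\cY_0$.
\end{proof}

\begin{prop}\label{prop:key}
If $\tau_-$ is a degree map on $\cX_{\s_-}$, there is a degree map $\tau_+$ on
$\cX_{\s_+}$ such that
$$
 \tau_+(f|_{\cX_{\s_+}})=\tau_-(f|_{\cX_{\s_-}})+\rho(f)
 \qquad\text{for all }f\in H^{2d}(\cX_\s).
$$
\end{prop}

\begin{proof}
Write $\phi(f)$ for the right hand side. We evaluate it on classes $i_{\pm*}g$ of
degree $2d$. By~\eqref{eq:gysin} and lemma~\ref{lem:strata}(ii), such a class
restricts to $\eu(\cE_\mp)\,g$ on $\cY_0$. So~\eqref{eq:proj} gives
$$
 \rho(i_{\pm*}g)=\pm\int_{\PP_\pm}g .
$$
On $\cX_{\s_-}$ the class $i_{+*}g$ vanishes, while $i_{-*}g$ is the Gysin image of
the top-degree class $g|_{\PP_-}$. The latter is a linear combination of classes
of points of $\PP_-$, and these points are $\s_-$-stable. So $\tau_-$ takes the
value $\int_{\PP_-}g$ on $i_{-*}g$. Altogether,
\begin{equation}\label{eq:two}
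 \phi(i_{-*}g)=0,\qquad \phi(i_{+*}g)=\int_{\PP_+}g .
\end{equation}
By~\eqref{eq:gysin}, the first equality says that $\phi$ kills the kernel of
restriction to $\cX_{\s_+}$. Hence $\phi(f)=\tau_+(f|_{\cX_{\s_+}})$ for some linear
form $\tau_+$.

Let $V$ be $\s_+$-stable. If $V$ is $\s$-stable, its class is defined on $\cX_\s$
and vanishes on $\cY_0$, so $\tau_+([V])=\tau_-([V])=1$. Otherwise $V\in\PP_+$.
Choose $g$ restricting to the class of this point on $\PP_+$. Then $i_{+*}g$
restricts to $[V]$, and $\tau_+([V])=1$ by the second equality in~\eqref{eq:two}.
\end{proof}

\begin{thm}\label{thm:general}
Suppose that $\MM_\pm$ have no strictly semistable points, as is the case when
$w\not\equiv0\pmod2$. Then for every $f\in H^{2d}(\cX)$,
$$
 \int_{\MM_+}f-\int_{\MM_-}f=\sum_\z\rho_\z(f).
$$
\end{thm}

\begin{proof}
By lemma~\ref{lem:stab}, $\cX_\s$ is the compact manifold $\MM_\pm$ for
$\pm\s\gg0$. Start with the degree map $\int_{\MM_-}$ and apply
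proposition~\ref{prop:key} at each critical value in turn. The result is a degree
map on $\MM_+$ whose value on $f$ is $\int_{\MM_-}f+\sum_\z\rho_\z(f)$. Since
classes of points span $H^{2d}(\MM_+)$, this degree map is $\int_{\MM_+}$.
\end{proof}

For $w\not\equiv 0\pmod 2$, the term contributed by $\z$ to the difference of the
invariants~\eqref{eq:D} is therefore
\begin{equation}\label{eq:delta}
 \wc(z)=\epsilon_S(w)\,\rho_\z(\mu(z)).
\end{equation}
To make it explicit, put $y=c_1(\cB)-c_1(\cA)=t-\z-2E$. The Whitney formula for
$\cA\oplus\cB$ shows that on $T_{\z,k}$
\begin{equation}\label{eq:mu}
 \mu(\gamma)=\big([\cZ_1]+[\cZ_2]-\tfrac14y^2\big)/\gamma,\qquad\gamma\in H_*(S).
\end{equation}

\begin{rem}\label{rem:segre}
Let $n_\pm$ be the rank of $\cE_\pm$. Expanding the Euler classes gives
$$
 \Res\frac{t^N}{\eu(\cE_+)\eu(\cE_-)}
 =(-1)^{N+1-n_+}\,s_{N+1-n_+-n_-}(\cE_-\oplus\cE_+^\vee),
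$$
where the total Segre class is the inverse of the total Chern class. This is the
class called $X^N$ in~\cite{Mu}, where $\cE_\mp$ is written $\cE_{\pm\z}$. Thus
\eqref{eq:delta} and~\eqref{eq:mu} are Theorems 7 and 10 of~\cite{Mu}, including
insertions of odd degree.
\end{rem}

Two further observations simplify the evaluation. First, Riemann--Roch gives
$n_++n_-+\dim T_{\z,k}=d+1$. By homogeneity, the integral defining
$\rho_{\z,k}(f)$ for $f$ of degree $2d$ is a multiple of $t^{-1}$. So the residue
is obtained by setting $t=1$, which we do from now on.

Second, if $q>0$ then $H^1(S)$ is pulled back by the ruling $S\to C$. With
$\Sigma$ the class of a fibre, it follows that
\begin{equation}\label{eq:E}
 E^2=-2\,\Sigma\,\omega,\qquad E^3=0
\end{equation}
for a class $\omega\in H^2(J)$. Put $\vol=\int_J\omega^q/q!$. These are the
quantities so named in~\cite{Mu}; replacing $\Sigma$ by a non-zero multiple does
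not affect the formulae below. If $q=0$, take $\Sigma=0$, $\omega=0$, $\vol=1$ and
$0^0=1$.

\section{The case $\lz=0$}
\label{sec:0}

For any $\z$, let $M$ be the equivariant line bundle
$\cO(L-2F)\otimes\cL^{-2}$ of weight $1$ on $S\times J$, so that $c_1(M)=y$. Let
$\pi$ denote projection along $S$, and put $\cG_\pm=-\pi_!(M^{\pm1})$. By
Grothendieck--Riemann--Roch and~\eqref{eq:E}, the ordinary Chern character is
$$
 \ch\cG_\pm=m_\pm-\big(\Sigma\cdot(2K\pm4\z)\big)\,\omega,\qquad
 m_\pm=q-1-\tfrac12(\z^2\pm K\cdot\z).
$$
The power sums of the Chern roots vanish beyond the first, so taking logarithms
gives $\eu(\cG_\pm)=(\pm1)^{m_\pm}\exp(\pm c_1(\cG_\pm))$.

Write $\z=w+2v$ and $\varepsilon(\z,w)=(-1)^{v^2}$. Modulo $2$,
$$
 \tfrac12(K\cdot w+w^2)+m_-\equiv K\cdot w+K\cdot v+q+1
 \equiv w^2+v^2+q+1\equiv d+v^2 .
$$
Therefore
\begin{equation}\label{eq:euler}
 \frac{\epsilon_S(w)}{\eu(\cG_+)\eu(\cG_-)}
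 =(-1)^d\,\varepsilon(\z,w)\,\exp\big(8(\Sigma\cdot\z)\,\omega\big).
\end{equation}

Let $x\in H_0(S)$ be the class of a point, let $\alpha\in H_2(S)$ and let
$s=d-2r\geq0$. For a variable $u$ put $a=u+4(\Sigma\cdot\alpha)\,\omega$ and
\begin{align*}
 P_s(u)&=\int_J a^s\exp\big(8(\Sigma\cdot\z)\,\omega\big)\\
 &=\sum_{b=0}^q2^{3q-b}\frac{q!}{(q-b)!}\binom sb
 u^{s-b}(\Sigma\cdot\alpha)^b(\Sigma\cdot\z)^{q-b}\vol .
\end{align*}
Here and below, terms with a negative exponent are omitted.
Theorems~\ref{thm:l0} and~\ref{thm:l1} hold for every $w$. Their proofs evaluate
the right hand side of~\eqref{eq:delta}, and section~\ref{sec:even} supplies the
remaining step for even $w$.

\begin{thm}[{\cite[Theorem 14]{Mu}}]\label{thm:l0}
If $\lz=0$ and $s=d-2r$, then
$$
 \wc(x^r\alpha^s)=\varepsilon(\z,w)(-1)^{r+d}
 \sum_{b=0}^q2^{3q-b-d}\frac{q!}{(q-b)!}\binom sb
 (\z\cdot\alpha)^{s-b}(\Sigma\cdot\alpha)^b(\Sigma\cdot\z)^{q-b}\vol .
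$$
\end{thm}

\begin{proof}
Here $T_{\z,0}=J$ and $\cE_\pm=\cG_\pm$. By~\eqref{eq:mu} and~\eqref{eq:E},
$\mu(x)=-\frac14$ and $\mu(\alpha)=\frac12a$, with $u=\z\cdot\alpha$. So
\eqref{eq:delta} and~\eqref{eq:euler} give
\begin{equation}\label{eq:l0}
 \wc(x^r\alpha^s)=\varepsilon(\z,w)(-1)^{r+d}\,2^{-d}P_s(\z\cdot\alpha),
\end{equation}
which is the statement.
\end{proof}

\section{The case $\lz=1$}
\label{sec:1}

Now $T_{\z,0}$ and $T_{\z,1}$ are both $J\times S$. One of $\cZ_1$, $\cZ_2$ is the
diagonal $\Delta$ and the other is empty. In $K$-theory, $I_\Delta=\cO-\cO_\Delta$,
and its derived dual is $I_\Delta^\vee=\cO-\cO_\Delta(-K)$. For $k=0$ we get
$$
 \cE_+=-\pi_!(M\otimes I_\Delta^\vee)=\cG_++M(-K),\qquad
 \cE_-=-\pi_!(M^{-1}\otimes I_\Delta)=\cG_-+M^{-1},
$$
where in the final expressions $M$, and with it $y$, is regarded as living on
$T_{\z,k}$. For $k=1$ we get in the same way $\cE_+=\cG_++M$ and
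$\cE_-=\cG_-+M^{-1}(-K)$. So $\eu(\cE_+)\eu(\cE_-)$ is $\eu(\cG_+)\eu(\cG_-)$ times
$-y(y-K)$ in the first case, and times $-y(y+K)$ in the second. The
classes~\eqref{eq:mu} are the same in both. Adding the two contributions and
using~\eqref{eq:euler},
\begin{equation}\label{eq:one}
 \wc(z)=\varepsilon(\z,w)(-1)^{d+1}\int_{J\times S}
 \frac{2\,\mu(z)}{y^2-K^2}\,\exp\big(8(\Sigma\cdot\z)\,\omega\big).
\end{equation}

\begin{thm}[{\cite[Theorem 16]{Mu}}]\label{thm:l1}
If $\lz=1$ and $s=d-2r$, then
\begin{align*}
 \wc(x^r\alpha^s)={}&\varepsilon(\z,w)(-1)^{r+d+1}
 \sum_{b=0}^q2^{3q-b-d}\frac{q!}{(q-b)!}
 (\Sigma\cdot\alpha)^b(\Sigma\cdot\z)^{q-b}\vol\\
 &\times\bigg[\bigg(\binom sb(6\z^2+2K^2-24q-8r)+8(b+1)\binom s{b+1}\bigg)
 (\z\cdot\alpha)^{s-b}\\
 &\qquad+8\binom s{b+2}\binom{b+2}2\,\alpha^2\,(\z\cdot\alpha)^{s-b-2}\bigg].
\end{align*}
\end{thm}

\begin{proof}
Identify $x$ and $\alpha$ with their Poincar\'e duals, and let $u=\z\cdot\alpha$.
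By~\eqref{eq:mu}, $\mu(x)=x-\frac14$ and $\mu(\alpha)=\alpha+\frac12a$. Hence
$$
 \mu(x^r\alpha^s)=(-1)^r2^{-d}(1-4rx)
 \big(a^s+2sa^{s-1}\alpha+2s(s-1)a^{s-2}(\alpha^2)\,x\big).
$$
Next, $2/(y^2-K^2)=2K^2+2\sum_{j\geq0}(j+1)(\z+2E)^j$. The terms odd in $E$ have
odd degree on $S$ and do not contribute to~\eqref{eq:one}. By~\eqref{eq:E}, the
others add up to
$$
 2+(4\z-48\,\Sigma\,\omega)+\big(6\z^2+2K^2-192(\Sigma\cdot\z)\,\omega\big)\,x .
$$
The integral over $S$ of the product of these two expressions is $(-1)^r2^{-d}$
times
$$
 \big(6\z^2+2K^2-8r-192(\Sigma\cdot\z)\,\omega\big)a^s
 +\big(8u-96(\Sigma\cdot\alpha)\,\omega\big)sa^{s-1}+4\alpha^2s(s-1)a^{s-2}.
$$
Treat $u$ and $\omega$ as formal variables. After multiplication by the
exponential in~\eqref{eq:one}, the last expression becomes
$$
 \big(6\z^2+2K^2-8r-24\,\omega\partial_\omega+8u\partial_u+4\alpha^2\partial_u^2\big)
 \Big(a^s\exp\big(8(\Sigma\cdot\z)\,\omega\big)\Big).
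$$
Integration over $J$ selects the term in $\omega^q$, on which
$\omega\partial_\omega$ acts as $q$. Thus
\begin{equation}\label{eq:l1}
\begin{gathered}
 \wc(x^r\alpha^s)=\varepsilon(\z,w)(-1)^{r+d+1}\,2^{-d}\,(QP_s)(\z\cdot\alpha),\\
 Q=6\z^2+2K^2-24q-8r+8u\partial_u+4\alpha^2\partial_u^2 .
\end{gathered}
\end{equation}
The statement follows from the expansion of $P_s$ and the identity
$\binom sb\binom{s-b}j=\binom s{b+j}\binom{b+j}j$ for $j=1,2$.
\end{proof}

\section{The case of even $w$}
\label{sec:even}

Let $w\equiv0\pmod2$. Blow up a point on an anticanonical curve of $S$, obtaining
a surface $\hat S$ with exceptional class $e$. Then $-K_{\hat S}=-K-e$ is
effective and $w+e$ is not even, so the preceding sections apply to the type
$(w+e,p_1-1)$ on $\hat S$. Following~\cite{MM}, the invariant of $S$ is
$$
 D^{w,d}_{S,H}(z)=D^{w+e,\,d+1}_{\hat S,\,H-\eta e}(e\,z),\qquad 0<\eta\ll1,
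$$
where each polarisation stands for its chamber.

A wall on $\hat S$ is defined by a class $\xi+ne$ with $\xi\equiv w\pmod 2$, $n$ odd
and $\xi^2\geq p_1+n^2-1$. Walls are locally finite in the positive cone, so only
finitely many classes need be considered as $\eta\to0$. If $\xi=0$, the class has
the same sign on both of $H_\pm-\eta e$. If $\xi\neq0$, then $\xi\cdot H_\pm\neq0$,
and for small $\eta$ these two numbers determine the signs. So the classes
negative on $H_--\eta e$ and positive on $H_+-\eta e$ are the $\z+ne$ with $n$ odd
and $l_{\z+ne}=\lz-\frac14(n^2-1)\geq0$. Crossing their walls one at a time, we
see that $\z$ contributes
$$
 \wc(z)=\sum_n\delta^{w+e,\,d+1}_{\hat S,\,\z+ne}(e\,z).
$$

For $\lz\leq1$ only $n=\pm1$ occur, and $l_{\z\pm e}=\lz$. To compute these two
terms for $z=x^r\alpha^s$, apply~\eqref{eq:l0} or~\eqref{eq:l1} on $\hat S$ to
$x^r(\alpha+\lambda e)^{s+1}/(s+1)$ and take the coefficient of $\lambda$. The
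data change as follows.
\begin{itemize}
\item The numbers $q$, $\vol$, $\Sigma\cdot\alpha$ and $\Sigma\cdot\z$ are
unchanged, and so is $\alpha^2$ to first order in $\lambda$.
\item The number $u=\z\cdot\alpha$ becomes $u\mp\lambda$.
\item Since $\varepsilon(\z\pm e,w+e)=\pm\varepsilon(\z,w)$ and $d$ becomes $d+1$,
the constant in front is multiplied by $\mp\frac12$.
\item Both $\z^2$ and $K^2$ drop by $1$, so $Q$ becomes $Q-8$.
\end{itemize}
The two terms are therefore equal. Their sum is the right hand side
of~\eqref{eq:l0} with $P_s$ replaced by $\partial_uP_{s+1}/(s+1)$, or that
of~\eqref{eq:l1} with $QP_s$ replaced by $\partial_u(Q-8)P_{s+1}/(s+1)$. But
$$
 \partial_uP_{s+1}=(s+1)P_s,\qquad \partial_u\circ(Q-8)=Q\circ\partial_u .
$$
So \eqref{eq:l0} and~\eqref{eq:l1} hold on $S$. This completes the proof of
theorems~\ref{thm:l0} and~\ref{thm:l1}.

\section*{Appendix. Strictly semistable sheaves}

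For even $w$ one may also integrate directly over $\MM_\pm$, provided the classes
involved are defined there. Theorem~\ref{thm:general} remains true in this sense,
for every $\lz$. Precisely, suppose that the restriction of $f\in H^{2d}(\cX)$ to
$\cX_\s$, for $\pm\s\gg0$, is the pull-back of a class $f_\pm\in H^{2d}(\MM_\pm)$.
We claim that
$$
 \int_{\MM_+}f_+-\int_{\MM_-}f_-=\sum_\z\rho_\z(f).
$$

A strictly semistable point of $\MM_\pm$ is represented by $A\oplus B$ with
$\xi(A)=0$ and $c_2(A)=c_2(B)=n$, where $8n=-p_1>0$. Such points form a closed set
of dimension at most $q+4n$, which is less than $d=8n-3+3q$. So $H^{2d}(\MM_\pm)$
is still spanned by the classes of stable points, and every degree map on
$\cX_\s$, for $\pm\s\gg0$, sends $f$ to $\int_{\MM_\pm}f_\pm$.

The proof of theorem~\ref{thm:general} thus applies once we have one degree map
on $\cX_\s$ for $\s\ll0$. For this we use Kirwan's partial desingularisation
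(\cite{Ki}, and~\cite{ER} in this generality): a smooth connected quotient stack
with a projective good quotient and a non-empty stable locus receives a morphism
from a compact complex orbifold, which is an isomorphism over the stable locus.
On each component of $\cX_\s$ with a stable point, pull back to this orbifold and
integrate. On any other component take zero. The resulting form has the value $1$
on every stable point, which proves the claim.

\end{document}
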